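\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\newcommand{\Z}{{\mathbf Z}}
\newcommand{\T}{{\mathbf T}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\Q}{{\mathbf Q}}
\newcommand{\U}{{\mathbf U}}
\newcommand{\cC}{{\mathcal C}_\infty}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\id}{{\rm id}}

\begin{document}
\title[Isomorphism classes of growth spaces]{Isomorphism classes of growth spaces of harmonic functions in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{31B05, 46E15, 46B03, 46B28.}
\keywords{Growth spaces of harmonic functions, non-doubling weights, isomorphic classification, approximation property, Helmholtz equation}

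\begin{abstract}
We classify, for all log-convex weights $v$, the growth spaces $h_v^\infty$ of harmonic functions in the half-space, in the ball and in the whole of $\R^{n+1}$, $n\ge2$. Exactly two Banach spaces occur: $l^\infty$ when $v$ is doubling, and Johnson's universal conjugate space otherwise. In the second case $h_v^\infty$ contains a complemented copy of the dual of every separable Banach space and fails the approximation property. The same is true of the space of bounded solutions of the Helmholtz equation. For an arbitrary weight on the half-space, we show that $h_v^\infty\sim l^\infty$ only if $v$ is doubling.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Growth spaces of harmonic functions}

Let $\Omega$ be the half-space $\R^{n+1}_+$, the unit ball of $\R^{n+1}$, or $\R^{n+1}$ itself. The \emph{height} $t=t(y)$ of a point $y\in\Omega$ is its last coordinate in the first case and $\log(1/|y|)$ in the other two. We put $t_*=\inf_\Omega t$, so that $t_*=0$ or $t_*=-\infty$. A \emph{weight} is a continuous non-increasing function $v:(t_*,\infty]\to[1,\infty)$ such that $v(t)=1$ for $t\ge1$ and
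\[
\lim_{t\to t_*}v(t)e^{mt}=\infty\quad\text{for every } m\ge 0.
\]
Thus $v$ tends to infinity at the boundary, and in the whole space it grows faster than any polynomial. The growth space $h_v^\infty=h_v^\infty(\Omega)$ consists of the complex-valued harmonic functions $u$ in $\Omega$ with
\[
\|u\|_{v}=\sup_{y\in\Omega}|u(y)|/v(t(y))<\infty .
\]
The weight is \emph{doubling} if $t_*=0$ and
\begin{equation}\label{eq:double}
v(t)\le Dv(2t),\qquad t>0,
\end{equation}
for some $D$. In particular, no weight on the whole space is doubling. The weight is \emph{log-convex} if $\log v$ is a convex function of $t$. For holomorphic functions this can always be assumed, by the three circles theorem. Up to a normalization, the usual non-doubling weights are log-convex: $\exp(\log^{b}(1/t))$ with $b>1$, $\exp(t^{-a})$, $\exp\exp(1/t)$, and $\exp(|y|^a)$ in the whole space.

The study of these spaces in the disk goes back to A.~L.~Shields and D.~L.~Williams \cite{SW}. W.~Lusky \cite{L1,L2} proved that a growth space of holomorphic functions in the disk or in the plane, with any radial weight, is isomorphic to $l^\infty$ or to $H^\infty$. Both classes also occur for harmonic functions of two variables. There the space is $l^\infty$ for doubling weights, and also for regular weights of fast growth such as $\exp(1/(1-|y|))$. Holomorphic functions of several variables were considered in \cite{LuT}. For harmonic functions in higher dimensions, K.~S.~Eikrem, E.~Malinnikova and P.~A.~Mozolyako \cite{EMM} used wavelets to prove that $h_v^\infty(\R^{n+1}_+)\sim l^\infty$ for doubling weights, where $\sim$ denotes isomorphism. Growth spaces with doubling weights in the ball were described by Ces\`aro means in \cite{EM}. To our knowledge, for $n\ge2$ the isomorphism class has not been determined for any non-doubling weight.

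\subsection{Formulation of the main results}

Let $(G_k)_{k\ge1}$ be a sequence of finite-dimensional complex normed spaces that is dense in the Banach--Mazur distance in each dimension, and in which every term is repeated infinitely often. The space
\[
\cC=\Big(\bigoplus_k G_k\Big)_{l^\infty}
\]
was studied by W.~B.~Johnson \cite{J}, who showed that it contains a complemented copy of the dual of every separable Banach space. Our main result is the following dichotomy.

\begin{theorem}\label{th:main}
Let $n\ge2$, let $\Omega$ be the half-space, the ball or the whole space in $\R^{n+1}$, and let $v$ be a log-convex weight. Then
\[
h_v^\infty(\Omega)\sim
\begin{cases}
l^\infty, & \text{if $v$ is doubling},\\
\cC, & \text{if $v$ is not doubling}.
\end{cases}
\]
\end{theorem}

In the second case, then, the Banach space does not depend on the weight, the domain or the dimension. It is also very far from both of the spaces in Lusky's theorem.

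\begin{corollary}\label{cor}
Let $n\ge2$ and let $v$ be log-convex and not doubling. Then $h_v^\infty$ contains a complemented copy of the dual of every separable Banach space. It fails the approximation property, and it is isomorphic neither to $H^\infty$ nor to a complemented subspace of a Banach lattice.
\end{corollary}

Indeed, there is a separable reflexive space without the approximation property \cite{En}. The space $H^\infty$ has the Dunford--Pettis property \cite{B}, so it contains no complemented copy of $l^2$. Finally, the space of bounded operators on $l^2$, which is the dual of the trace class, is not complemented in a Banach lattice \cite{GL}.

For example, the space of harmonic functions with $|u(y)|\le K\exp(1/(1-|y|))$ is isomorphic to $l^\infty$ in the disk, but fails the approximation property in the ball of $\R^3$. For weights of power-type growth, the functions in $h_v^\infty$ are characterized in \cite{EMM} by the size of their wavelet coefficients. By Corollary~\ref{cor}, no system of coefficients identifies $h_v^\infty$ with a Banach lattice of sequences when $v$ is log-convex and not doubling.

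We also prove the converse of the isomorphism theorem of \cite{EMM}, with no regularity assumption on the weight.

\begin{theorem}\label{th:all}
Let $n\ge2$ and let $v$ be an arbitrary weight on $\R^{n+1}_+$. Then $h_v^\infty\sim l^\infty$ if and only if $v$ is doubling.
\end{theorem}

\subsection{The Helmholtz equation}

Near a suitable height, and on a suitable scale, a non-doubling log-convex weight looks like $e^{-s}$. The harmonic functions on $\R^n\times\R$ majorized by $e^{-s}$ are the products $e^{-s}f(x)$, where $f$ belongs to
\[
\cH=\{f\in L^\infty(\R^n):\ \Delta f+f=0\}.
\]
For $n=1$ this space is two-dimensional. For $n\ge2$ it is as complicated as possible, and this accounts for the difference between the plane and higher dimensions.

\begin{theorem}\label{th:helm}
For $n\ge2$ the space $\cH$, with the supremum norm, is isomorphic to $\cC$.
\end{theorem}

The main work is to embed every finite-dimensional normed space into $\cH$ with a uniformly bounded projection. We pass successively through polynomials on finite groups, multi-affine polynomials on tori, and trigonometric polynomials with spectrum on the parabola $\{(k,k^2)\}$. The second step adapts to the supremum norm a construction of T.~Ma, Y.~Lu and C.~Zu \cite{MLZ}, who embedded translation invariant subspaces of $L^p$ on finite abelian groups complementably into $H^p(\T^\infty)$ for $p<\infty$. The third step is arithmetic. If $q$ is a product of $d$ distinct primes, then the congruence $k^2\equiv k \pmod q$ cuts a copy of the cube $\{0,1\}^d$ out of the parabola.

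Section~\ref{s:pre} contains two preliminary lemmas. The embedding into $\cH$ is constructed in Section~\ref{s:univ}. In Section~\ref{s:growth} we transfer it to growth spaces and prove Theorems~\ref{th:main} and~\ref{th:helm}. Theorem~\ref{th:all} is proved in Section~\ref{s:all}, and Section~\ref{s:rem} discusses what remains open.

\section{Preliminaries}\label{s:pre}

\subsection{Retracts and Johnson's space}

We call a normed space $E$ a \emph{$K$-retract} of a normed space $X$ if there are linear operators $J:E\to X$ and $R:X\to E$ with $RJ=\id$ and $\|J\|\|R\|\le K$. The constants multiply under composition. At the cost of a slightly larger constant, it is enough to have $RJ$ close to the identity, since $J$ can then be replaced by $J(RJ)^{-1}$. A family of spaces is \emph{universal} if, for every $K>1$, every finite-dimensional space is a $K$-retract of a member of the family.

The next lemma is essentially contained in \cite{J}.

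\begin{lemma}\label{l:J}
Let $X$ be the dual of a separable space. Then $X$ is a retract of $\cC$. If also $\cC$ is a retract of $X$, then $X\sim\cC$.
\end{lemma}

\begin{proof}
Write the predual as the closure of an increasing union of finite-dimensional spaces $E_k$. The map $x\mapsto(x|_{E_k})_k$ is an isometry of $X$ into $(\bigoplus E_k^*)_{l^\infty}$, and the pointwise limit along a free ultrafilter is a contractive left inverse. The latter space is a retract of $\cC$. Hence $\cC\sim X\oplus X'$ for some $X'$, and since $\cC\sim l^\infty(\cC)$, we get $\cC\sim X\oplus\cC$. If $X\sim\cC\oplus X''$, then also $X\sim\cC\oplus\cC\oplus X''\sim\cC\oplus X$.
\end{proof}

The lemma applies to $h_v^\infty$ and $\cH$. Both are weak$^*$ closed subspaces of (weighted) $L^\infty$ spaces, and so they are duals of separable quotients of $L^1$.

\subsection{Exponential minorants of the weight}

For an integer $m\ge1$, let $t_m$ be a point where $v(t)e^{mt}$ attains its minimum, and put
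\[
\ell_m(t)=v(t_m)e^{-m(t-t_m)}.
\]
Then $\ell_m\le v$. In particular $\ell_m(t)\le v(t')e^{-m(t-t')}$ for any $t'>t_*$, and we have
\begin{equation}\label{eq:hump}
\lim_{t\to t_*}\frac{\ell_m(t)}{v(t)}=0\ \text{ for each } m,\qquad
\lim_{m\to\infty}\sup_{t\ge t'}\ell_m(t)=0\ \text{ for each } t'>t_*.
\end{equation}
Comparing the minima for two values of $m$ shows that $t_m$ is non-increasing. Since $\ell_m(t_m)\ge1$, it follows from \eqref{eq:hump} that $t_m\to t_*$.

\begin{lemma}\label{l:flat}
If a weight $v$ is not doubling, then there are integers $m_j<m_j'$ such that
\[
m_j\to\infty,\qquad m_j'/m_j\to1,\qquad m_j(t_{m_j}-t_{m_j'})\to\infty.
\]
\end{lemma}

\begin{proof}
Otherwise there are $\varepsilon>0$ and $L$ such that $t_m-t_{m'}\le L/m$ whenever $m$ is large and $m<m'\le(1+\varepsilon)m$. Summing along a geometrically increasing sequence of integers, we obtain $t_m-t_*\le C/m$. Hence $t_*=0$ and $t_m\le C/m$ for all $m$. Given $t\in(0,1]$, take $m=\lceil C/t\rceil$. Then $t_m\le t$ and
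\[
v(t)\le v(t_m)\le v(t_m)e^{mt_m}\le v(2t)e^{2mt}\le e^{2C+2}v(2t).
\]
Thus $v$ is doubling, a contradiction.
\end{proof}

\section{Finite-dimensional retracts of the Helmholtz space}\label{s:univ}

\subsection{Polynomials on finite groups}

Let $\omega=e^{2\pi i/3}$ and $\U=\{1,\omega,\omega^2\}$. For $\Lambda\subset\U^d$, let $C_\Lambda$ be the space of functions $c$ on $\U^d$ that vanish outside $\Lambda$, with the norm
\[
\|c\|=\max_{\nu\in\Z_3^d}|\hat c(\nu)|,\qquad \hat c(\nu)=\sum_{z}c(z)z^\nu,\qquad z^\nu=\prod_l z_l^{\nu_l}.
\]

\begin{lemma}\label{l:group}
The family of all spaces $C_\Lambda$ is universal.
\end{lemma}

\begin{proof}
After an arbitrarily small change of the norm, a given finite-dimensional space $E$ is a subspace of $l^\infty_M$ with a basis whose coordinates lie in $\Q(\omega)$. Multiplying by an integer, we may assume that each basis vector $b$ has coordinates
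\[
b_j=\beta_{j0}+\beta_{j1}\omega+\beta_{j2}\omega^2,\qquad \beta_{j\kappa}\in\Z,\quad \beta_{j0}+\beta_{j1}+\beta_{j2}=0.
\]
Let $N$ be large and $L=9N^2$. Constants in this proof do not depend on $N$. We regard the elements $z\in\U^{ML}$ and $\nu\in\Z_3^{ML}$ as matrices with $M$ rows and $L$ columns, and denote by $e_{jl}\in\Z_3^{ML}$ the matrix units. Let $\rho(z)$ be the vector of row sums of $z$, and define
\[
\Lambda=\{z:\rho(z)\in E\},\qquad Rc=\frac1L\sum_{z\in\Lambda}c(z)\rho(z).
\]
The $j$-th coordinate of $Rc$ is the mean of $\hat c(e_{jl})$ over $l$. So $R:C_\Lambda\to E$ is a contraction.

For a basis vector $b$, let $Z_b$ be the set of matrices whose $j$-th row contains $\omega^\kappa$ exactly $3N^2+3N\beta_{j\kappa}$ times, for all $j$ and $\kappa$. Then $\rho=3Nb$ on $Z_b$. For $\zeta\in\U$, let $\mu_{b,\zeta}$ be the uniform probability distribution on $\zeta Z_b\subset\Lambda$. We define $J$ on the basis by
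\[
Jb=N\sum_{\zeta\in\U}\bar\zeta\,\mu_{b,\zeta}.
\]
Then $RJ=\id$. Moreover, $\widehat{Jb}(\nu)=0$ unless the entries of $\nu$ have sum $1$ in $\Z_3$, and in that case
\[
\widehat{Jb}(\nu)=3N\prod_{j=1}^M K_j.
\]
Here $K_j$ is the mean of $\prod_l z_{jl}^{\nu_{jl}}$ over all arrangements of the $j$-th row of a matrix in $Z_b$.

The product of the entries of such a row is $1$, and $3$ divides $L$. Therefore adding a constant to a row of $\nu$ does not change $\widehat{Jb}(\nu)$. We may thus assume that the $j$-th row of $\nu$ has $w_j\le 2L/3$ non-zero entries. We claim that
\begin{equation}\label{eq:K}
K_j=O(N^{-1})\ \text{ if } w_j=1,\qquad K_j=O(N^{-2})\ \text{ if } w_j\ge2.
\end{equation}
For $\alpha\in\Z_3$ put $s_\alpha=\sum_l z_{jl}^\alpha$, so that $s_0=L$, $s_1=3Nb_j$ and $s_2=\overline{s_1}$. If $w_j=1$ and the non-zero entry is $\alpha$, then $K_j=s_\alpha/L$. If $w_j=2$ and the non-zero entries are $\alpha,\alpha'$, then $K_j=(s_\alpha s_{\alpha'}-s_{\alpha+\alpha'})/(L(L-1))$. This proves \eqref{eq:K} for $w_j\le2$.

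For $w_j\ge3$, let $\mathcal O$ be the set of distinct rearrangements of the $j$-th row of $\nu$. Then $|\mathcal O|\ge\binom{L}{w_j}\ge\binom L3$. The function $|\mathcal O|^{-1}\sum_{\nu'\in\mathcal O}z^{\nu'}$ on $\U^L$ has mean square $|\mathcal O|^{-1}$, and it equals $K_j$ at every arrangement of our row. The multiplicities in the row are $L/3+O(\sqrt L)$, so by Stirling's formula these arrangements form a proportion at least $c/L$ of $\U^L$. Hence $|K_j|^2\le CL/\binom L3=O(L^{-2})$, and \eqref{eq:K} follows.

Since always $|K_j|\le1$, we get $\widehat{Jb}(\nu)=O(1/N)$ when $\sum w_j\ge2$. If $\nu=e_{jl}$, then $\widehat{Jb}(\nu)=b_j$. In the remaining cases $\widehat{Jb}(\nu)=0$. These alternatives do not depend on $b$. By linearity, $\|Ja\|\le\max(1,C/N)\|a\|$ for all $a\in E$. So $E$ is a $1$-retract of $C_\Lambda$ when $N$ is large.
\end{proof}

\subsection{Multi-affine polynomials}

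For $\Sigma\subset\{0,1\}^d$, let $\cM_\Sigma$ be the span of the monomials $w^\sigma$, $\sigma\in\Sigma$, with the supremum norm on the torus $\T^d$. We write $\cM_d$ when $\Sigma$ is the whole cube. The products in the first step of the next proof, and the use of affine inequalities in the second, are taken from \cite[Section 3.1]{MLZ}. The inequalities are credited there to R.~Jeroslow.

\begin{lemma}\label{l:cube}
The family $\{\cM_d\}_{d\ge1}$ is universal.
\end{lemma}

\begin{proof}
\emph{Step 1. The family of all $\cM_\Sigma$ is universal.} Let $\Lambda\subset\U^d$ and let $r$ be large. For $\sigma=(\sigma_{kl})\in\{0,1\}^{dr}$ define $\pi(\sigma)\in\U^d$ by $\pi(\sigma)_k=\omega^{\sigma_{k1}+\dots+\sigma_{kr}}$, and put $\Sigma=\pi^{-1}(\Lambda)$. Let $R:\cM_\Sigma\to C_\Lambda$ send $w^\sigma$ to the indicator of the point $\pi(\sigma)$. Then $\widehat{Rp}(\nu)$ is the value of $p$ at $w_{kl}=\omega^{\nu_k}$, so $\|R\|\le1$. Define $J:C_\Lambda\to\cM_\Sigma$ by
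\[
Jc(w)=3^d2^{-dr}\sum_\sigma c(\pi(\sigma))w^\sigma
=\sum_{\nu\in\Z_3^d}\hat c(\nu)\prod_{k=1}^d\prod_{l=1}^r\frac{1+\omega^{-\nu_k}w_{kl}}2 .
\]
As $r\to\infty$, the distribution of $\pi(\sigma)$ tends to the uniform one, so $RJ\to\id$. For $|w|=1$, at most one of the three numbers $|1+\omega^\alpha w|/2$ exceeds $\sqrt3/2$. H\"older's inequality therefore gives
\[
\|J\|\le\Big(\max_{|w|=1}\sum_{\alpha\in\Z_3}\Big|\frac{1+\omega^\alpha w}2\Big|^r\Big)^d\le\big(1+2(\sqrt3/2)^r\big)^d\to1.
\]
It remains to apply Lemma~\ref{l:group}.

\emph{Step 2. Passage to a full cube.} Let $\Sigma\subset\{0,1\}^d$. For each vertex $\tau\notin\Sigma$ put
\[
s_\tau(\sigma)=\#\{l:\sigma_l\ne\tau_l\}-1.
\]
On the cube this is an affine function of $\sigma$ with integer coefficients, and it is negative only at $\sigma=\tau$. Consequently, for unimodular $\theta=(\theta_\tau)_{\tau\notin\Sigma}$ there are $\gamma(\theta)\in\T$ and $a(\theta)\in\T^d$ such that
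\begin{equation}\label{eq:aff}
w^\sigma\prod_\tau\theta_\tau^{s_\tau(\sigma)}=\gamma(\theta)\,(a(\theta)w)^\sigma\quad\text{for all }\sigma\in\{0,1\}^d.
\end{equation}
For each $\tau\notin\Sigma$ introduce $N\ge d$ new variables $\zeta_\tau\in\T^N$. Let $\cM$ be the space of all multi-affine polynomials in $w$ and the $\zeta_\tau$. For $p\in\cM$, substitute $a(\theta)w$ for $w$ and $\bar\theta_\tau$ for every coordinate of $\zeta_\tau$, multiply by $\gamma(\theta)$, and average over $\theta$. This defines a contraction $R$. By \eqref{eq:aff}, it sends a monomial with $w$-part $w^\sigma$ to $w^\sigma$ if its degree in each $\zeta_\tau$ equals $s_\tau(\sigma)$, and to $0$ otherwise. In the first case all $s_\tau(\sigma)\ge0$, so $\sigma\in\Sigma$. Thus $R$ maps $\cM$ into $\cM_\Sigma$.

Let $q_s$ be the arithmetic mean of all multi-affine monomials of degree $s$ in $N$ variables, and put
\[
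J(w^\sigma)=w^\sigma\prod_\tau q_{s_\tau(\sigma)}(\zeta_\tau),\qquad\sigma\in\Sigma.
\]
Then $RJ=\id$. For $s\le d$ we have $q_s=q_1^s+O(1/N)$ uniformly on $\T^N$. If $p=\sum_{\sigma\in\Sigma}c_\sigma w^\sigma$, then by \eqref{eq:aff}
\[
\Big|\sum_{\sigma\in\Sigma} c_\sigma w^\sigma\prod_\tau\theta_\tau^{s_\tau(\sigma)}\Big|\le\|p\|
\]
for unimodular $\theta$. By the maximum principle, the same holds whenever all $|\theta_\tau|\le1$. Taking $\theta_\tau=q_1(\zeta_\tau)$, we obtain $\|J\|\le1+O(1/N)$.
\end{proof}

\subsection{Spectrum on the parabola}

Let $\cP$ be the space of finite sums $\sum_{k\in\Z}c_ke^{i(kx+k^2y)}$ with the supremum norm on $\R^2$. We use Weyl's estimate in the following form, see \cite[Proposition 4.3]{GT}. For every $\varepsilon>0$ there is $C$ such that, if $|\sum_{j=1}^Ne^{i(\alpha j+\beta j^2)}|\ge\varepsilon N$ with $\alpha,\beta$ real, then for some integer $1\le Q\le C$
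\begin{equation}\label{eq:weyl}
{\rm dist}(Q\alpha,2\pi\Z)\le C/N,\qquad{\rm dist}(Q\beta,2\pi\Z)\le C/N^2.
\end{equation}

\begin{lemma}\label{l:par}
For every $K>1$, every finite-dimensional space is a $K$-retract of $\cP$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:cube} it suffices to consider $\cM_d$. Take distinct large primes $p_1,\dots,p_d$ and let $q$ be their product. The solutions of $k^2\equiv k\pmod q$ are the classes of the integers $k_\sigma\in[0,q)$, $\sigma\in\{0,1\}^d$, determined by $k_\sigma\equiv\sigma_l\pmod{p_l}$.

Let $R:\cP\to\cM_d$ send $e^{i(kx+k^2y)}$ to $w^\sigma$ if $k\equiv k_\sigma\pmod q$, and to $0$ if $q\nmid k^2-k$. If $w_l=e^{2\pi ia_l/p_l}$ with integers $a_l$, and $x=2\pi\sum a_l/p_l$, then
\[
Rf(w)=\frac1q\sum_{j=1}^qf\Big(x-\frac{2\pi j}q,\frac{2\pi j}q\Big).
\]
The maximum of $|a+bw|$ over the $p$-th roots of unity is at least $(|a|+|b|)\cos(\pi/p)$. Applying this in each variable, we get $\|R\|\le\prod_l\cos(\pi/p_l)^{-1}$, which is as close to $1$ as we wish.

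Now fix the primes, and define
\[
J(w^\sigma)=\Phi_\sigma(x,y)=\frac1N\sum_{j=1}^N\exp\big(i(k_\sigma+qj)x+i(k_\sigma+qj)^2y\big).
\]
Then $RJ=\id$. We show that $\|J\|\le1+O(1/N)$. Let $p=\sum c_\sigma w^\sigma$ have norm $1$, so that $|c_\sigma|\le1$, and fix $(x,y)$. If $|\Phi_\sigma(x,y)|<2^{-d}$ for all $\sigma$, then $|Jp(x,y)|\le1$.

Otherwise we apply \eqref{eq:weyl}, for some $\sigma$, with $\alpha=qx+2qk_\sigma y$ and $\beta=q^2y$. Putting $P=Qq^2$, we find
\[
x=x_0+O(N^{-1}),\qquad y=y_0+O(N^{-2}),\qquad x_0,y_0\in(2\pi/P)\Z.
\]
The implied constants and the bound for $P$ depend only on $d$ and $q$. Hence $e^{i(kx+k^2y)}=g(k)h(k)$, where $g(k)=e^{i(kx_0+k^2y_0)}$ has period $P$, $|h|=1$, and $h(k+1)-h(k)=O(1/N)$ for $0\le k\le q(N+1)$. Splitting this range into blocks of length $P$, we obtain for every $\sigma$
\[
\Phi_\sigma(x,y)=\theta\,G(\sigma)+O(1/N).
\]
Here $\theta$ is the mean of $h$ over $[0,qN)$, and $G(\sigma)$ is the mean of $g$ over the residues $k$ modulo $P$ with $k\equiv k_\sigma\pmod q$.

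The function $g$ is a product of unimodular functions, each depending on $k$ modulo one of the maximal prime powers dividing $P$. By the Chinese remainder theorem,
\[
G(\sigma)=G_0\prod_{l=1}^dG_l(\sigma_l),\qquad |G_0|\le 1,\quad |G_l(0)|,|G_l(1)|\le1 .
\]
Each vector $(G_l(0),G_l(1))$ is a convex combination of vectors $\gamma\cdot(1,w)$ with $|\gamma|=|w|=1$. Therefore $|\sum c_\sigma G(\sigma)|\le1$, and $|Jp(x,y)|\le1+O(1/N)$.
\end{proof}

\subsection{From the parabola to the sphere}

From now on $n\ge2$. A \emph{Herglotz wave} is a function
\begin{equation}\label{eq:herg}
f(x)=\int_{S^{n-1}}e^{i\lambda\cdot x}g(\lambda)\,d\lambda,\qquad g\in L^1(S^{n-1}).
\end{equation}
It belongs to $\cH$. It also tends to zero at infinity, by stationary phase for smooth $g$ and by density in general.

\begin{proposition}\label{p:helm}
For every finite-dimensional space $E$ there are operators $J:E\to\cH$ and $R:\cH\to E$ with $RJ=\id$, $\|J\|\le2$ and $\|R\|\le2$, such that every $Ja$ is a Herglotz wave and
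\[
Rf=\int_{\R^n}f(x)\kappa(x)\,dx
\]
for a bounded compactly supported function $\kappa:\R^n\to E$.
\end{proposition}

\begin{proof}
By Lemma~\ref{l:par} there are $J_0:E\to\cP$ and $R_0:\cP\to E$, of norm at most $3/2$, with $R_0J_0=\id$. We use the usual parabolic rescaling. For small $\delta>0$ and $x=(x_1,x_2,x')$, write
\[
f(x)=e^{ix_2}F(X,Y,Z),\qquad (X,Y,Z)=(\delta x_1,\,-\delta^2x_2/2,\,\delta^2x').
\]
The variables $x'$ and $Z$ are absent if $n=2$. If $f\in\cH$, then the spectrum of $F$ lies on the quadric
\begin{equation}\label{eq:quad}
\eta-\xi^2=\delta^2(\eta^2/4+|\zeta|^2),
\end{equation}
where $(\xi,\eta,\zeta)$ are the variables dual to $(X,Y,Z)$.

We first construct the retraction. Let $K_N$ be the Fej\'er kernel, with Fourier coefficients $(1-|k|/N)_+$. Let $\phi\ge0$ be a Schwartz function on $\R^n$ with integral $1$ and spectrum in the ball of radius $1/(8N)$ about the origin. For bounded $F$, consider the trigonometric polynomial
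\[
PF(\alpha,\beta)=\int_{\R^n}F(X,Y,Z)\,\phi(X,Y,Z)\,K_N(\alpha-X)K_N(\beta-Y)\,dX\,dY\,dZ .
\]
Since $\hat\phi$ vanishes at the non-zero lattice points, $\|PF\|_\infty\le\|F\|_\infty$. For the same reason, if $F(X,Y)$ belongs to $\cP$, then $PF$ is its Fej\'er mean. Let $P_0F\in\cP$ be the part of $PF$ with spectrum on the parabola.

If $|k|,|l|<N$ and $l\ne k^2$, then $|\eta-\xi^2|>1/2$ on the ball of radius $1/(8N)$ about $(k,l,0)$. For small $\delta$, none of these balls meets the quadric \eqref{eq:quad}. Hence $P_0F=PF$ whenever $f\in\cH$. So the operator $R_1f=R_0P_0F$ has norm at most $3/2$ on $\cH$, and it is given by integration against a Schwartz function.

Next we construct the embedding. Put $\eta_\delta(\xi)=2\delta^{-2}(1-\sqrt{1-\delta^2\xi^2})$ and $\eta_0(\xi)=\xi^2$. Let $\vartheta$ be a smooth compactly supported probability density on $\R$. If $J_0a=\sum c_ke^{i(kX+k^2Y)}$, define
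\[
F_{a,\delta}(X,Y)=\sum_kc_k\int\vartheta(s)\exp\big(i(k+s)X+i\eta_\delta(k+s)Y\big)\,ds,\qquad J_1a=e^{ix_2}F_{a,\delta}.
\]
Then $J_1a$ is the Fourier transform of a finite measure on $S^{n-1}$. Since $\eta_\delta''\ge2$, van der Corput's lemma shows that the integrals are $O(|Y|^{-1/2})$, uniformly in $X$ and $\delta$. For bounded $Y$ they converge uniformly as $\delta\to0$. Thus $F_{a,\delta}\to F_{a,0}$ uniformly on $\R^2$. Moreover,
\[
F_{a,0}(X,Y)=\int\vartheta(s)e^{i(sX+s^2Y)}(J_0a)(X+2sY,Y)\,ds.
\]
So $\|F_{a,0}\|_\infty\le\|J_0a\|$, and $F_{a,0}\to J_0a$ pointwise as the support of $\vartheta$ shrinks to $0$. We now choose $N$ large, then $\vartheta$ concentrated near $0$, and then $\delta$ small. This gives $\|J_1\|<7/4$, with $R_1J_1$ as close to the identity as we wish.

Finally, we average $J_1a$ over rotations of $\R^n$, against a continuous probability density on $SO(n)$ concentrated near the identity. This produces Herglotz waves and does not increase the norm. We also truncate the kernel of $R_1$ to a large ball. By dominated convergence, both operations change $R_1J_1$ arbitrarily little. Correcting by the inverse of the resulting composition completes the proof.
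\end{proof}

\section{Classification of growth spaces}\label{s:growth}

\subsection{Two auxiliary results}

\begin{lemma}\label{l:liou}
If $U$ is harmonic on $\R^n\times\R$ and $|U(x,s)|\le e^{-s}$, then $U(x,s)=e^{-s}f(x)$ with $f\in\cH$ and $\|f\|_\infty\le1$.
\end{lemma}

\begin{proof}
The bounded function $V=e^sU$ satisfies $\Delta V-2\partial_sV+V=0$. The symbol $1-|\xi|^2-\sigma^2-2i\sigma$ of this operator vanishes only where $\sigma=0$. So the spectrum of $V$ lies in the hyperplane $\sigma=0$, and since $V$ is bounded, it does not depend on $s$.
\end{proof}

For the ball and the whole space we need to transplant Herglotz waves to spherical harmonics. The following is a variant of the Mehler--Heine asymptotics. For $f$ as in \eqref{eq:herg} and $y=(y',y_{n+1})$, put
\[
H_mf(y)=\int_{S^{n-1}}(y_{n+1}+i\lambda\cdot y')^mg(\lambda)\,d\lambda.
\]
This is a homogeneous harmonic polynomial of degree $m$.

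\begin{lemma}\label{l:sph}
We have $H_mf(x/m,1)\to f(x)$ locally uniformly, and
\[
\limsup_{m\to\infty}\ \max_{|y|=1}|H_mf(y)|\le\|f\|_\infty .
\]
Both statements are uniform on bounded subsets of a finite-dimensional space of Herglotz waves.
\end{lemma}

\begin{proof}
The first statement is clear. For the second, by parity it suffices to consider points $y=(\theta\sin\varphi,\cos\varphi)$, where $\theta\in S^{n-1}$ and $\varphi\in[0,\pi/2]$ depend on $m$. Passing to a subsequence, assume that $\theta\to\theta_0$ and $m\varphi^2\to c\in[0,\infty]$. We have
\[
|\cos\varphi+i\lambda\cdot\theta\sin\varphi|^2=1-(1-(\lambda\cdot\theta)^2)\sin^2\varphi.
\]
If $c=\infty$, then $H_mf(y)\to0$ by dominated convergence. If $c<\infty$, then $m\varphi^3\to0$, and Taylor's formula gives
\[
H_mf(y)=\int_{S^{n-1}}e^{im\varphi\lambda\cdot\theta}\,e^{-c(1-(\lambda\cdot\theta_0)^2)/2}g(\lambda)\,d\lambda+o(1).
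\]
For $c=0$ the integral equals $f(m\varphi\theta)$. For $c>0$ it is the value of a fixed Herglotz wave at the point $m\varphi\theta$, and it tends to zero because $m\varphi\to\infty$. The uniformity follows from the bound $|H_mf|\le\|g\|_1$ on the unit sphere.
\end{proof}

\subsection{Non-doubling weights}

Let $v$ be log-convex and not doubling, and let $m_j,m_j'$ be given by Lemma~\ref{l:flat}. Choose $L_j\to\infty$ so slowly that
\[
2L_j\le m_j(t_{m_j}-t_{m_j'}),\qquad L_j(m_j'/m_j-1)\to0,
\]
and put $\tau_j=t_{m_j}-L_j/m_j$. Then $\tau_j\to t_*$. The function $v(t)e^{m_j't}$ is log-convex and has its minimum at $t_{m_j'}$. So on $[t_{m_j'},t_{m_j}]$ it does not exceed its value at $t_{m_j}$. In other words, $v(t)\le\ell_{m_j}(t)\exp((m_j'-m_j)(t_{m_j}-t))$ on this interval. Therefore
\begin{equation}\label{eq:flat}
\ell_{m_j}(t)\le v(t)\le(1+o(1))\,\ell_{m_j}(t)\qquad\text{uniformly for }|t-\tau_j|\le L_j/m_j.
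\end{equation}

\begin{proposition}\label{p:trans}
For every finite-dimensional space $E$ there are operators $J_j:E\to h_v^\infty$ and $R_j:h_v^\infty\to E$ such that $R_jJ_j\to\id$ and, for all large $j$,
\begin{equation}\label{eq:JR}
|J_ja(y)|\le3\|a\|\,\ell_{m_j}(t(y)),\qquad\|R_j\|\le3,\qquad\|R_ju\|\le C_E\sup_{\Omega_j}\frac{|u|}{v}.
\end{equation}
Here $C_E$ does not depend on $j$, and the $\Omega_j\subset\Omega$ are compact sets on which the height tends uniformly to $t_*$.
\end{proposition}

\begin{proof}
Let $J$, $R$ and $\kappa$ be as in Proposition~\ref{p:helm}. Consider the similarities
\[
y_j(x,s)=\Big(\frac x{m_j},\ \tau_j+\frac s{m_j}\Big)\qquad\text{or}\qquad y_j(x,s)=e^{-\tau_j}\Big(\frac x{m_j},\ 1-\frac s{m_j}\Big),
\]
the first for the half-space and the second for the other two domains. In both cases $t(y_j(x,s))=\tau_j+(s+o(1))/m_j$, locally uniformly in $(x,s)$. Define
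\[
R_ju=\frac1{\ell_{m_j}(\tau_j)}\int_{\R^n}u(y_j(x,0))\,\kappa(x)\,dx.
\]
The third estimate in \eqref{eq:JR} follows from \eqref{eq:flat}, with $\Omega_j=y_j({\rm supp}\,\kappa\times\{0\})$.

Suppose that $\|u_j\|_v\le1$. By \eqref{eq:flat}, the harmonic functions $U_j=(u_j\circ y_j)/\ell_{m_j}(\tau_j)$ satisfy $|U_j|\le(1+o(1))e^{-s}$ on every compact subset of $\R^{n+1}$. They form a normal family. By Lemma~\ref{l:liou}, every limit has the form $e^{-s}f(x)$ with $f$ in the unit ball of $\cH$, and along the corresponding subsequence $R_ju_j\to Rf$. Hence $\limsup\|R_j\|\le2$.

For $a\in E$ and $f=Ja$, define
\[
J_ja(x,t)=\ell_{m_j}(t)f(m_jx)\qquad\text{or}\qquad J_ja(y)=\ell_{m_j}(0)\,H_{m_j}f(y),
\]
respectively. These functions are harmonic. In the half-space, the first estimate in \eqref{eq:JR} is immediate and $R_jJ_j=\id$. In the other two cases $\ell_{m_j}(t(y))=\ell_{m_j}(0)|y|^{m_j}$, and
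\[
J_ja(y_j(x,0))=\ell_{m_j}(\tau_j)H_{m_j}f(x/m_j,1).
\]
So the first estimate and the convergence $R_jJ_j\to\id$ follow from Lemma~\ref{l:sph}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main} for non-doubling weights]
We apply Proposition~\ref{p:trans} to each $G_k$ with an index $j=j_k$, and denote the resulting operators and minorants by $J^{(k)}$, $R^{(k)}$ and $\ell^{(k)}$. We choose the indices inductively so that \eqref{eq:JR} holds, the sets $\{t:\ell^{(k)}(t)>2^{-k}v(t)\}$ are pairwise disjoint, and
\begin{equation}\label{eq:diag}
\|R^{(k)}J^{(k)}-\id\|\le\tfrac14,\qquad\|R^{(k)}J^{(l)}\|\le2^{-k-l-1}\quad(k\ne l).
\end{equation}
This is possible by \eqref{eq:hump} and \eqref{eq:JR}. Indeed, the finitely many ratios $\ell^{(l)}/v$ already chosen tend to zero as $t\to t_*$, and hence on $\Omega_j$ as $j\to\infty$. Conversely, $\ell_{m_j}\to0$ uniformly on every set of heights separated from $t_*$, and in particular on the compact sets already chosen.

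Now $\sum_k\ell^{(k)}\le2v$. Hence the formulas
\[
\mathbf J\big((a_k)_k\big)=\sum_kJ^{(k)}a_k,\qquad\mathbf Ru=(R^{(k)}u)_k
\]
define bounded operators $\mathbf J:\cC\to h_v^\infty$ and $\mathbf R:h_v^\infty\to\cC$. The series converges locally uniformly, so each $R^{(k)}$ may be applied to it term by term. By \eqref{eq:diag}, $\|\mathbf R\mathbf J-\id\|\le1/2$. Thus $\cC$ is a retract of $h_v^\infty$, and Lemma~\ref{l:J} gives $h_v^\infty\sim\cC$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:helm}]
Let $J^{(k)}$ and $R^{(k)}$ be the operators of Proposition~\ref{p:helm} for $G_k$. The function $\psi_k=\sup_{\|a\|\le1}|J^{(k)}a|$ is at most $2$ and tends to zero at infinity, and the kernel of $R^{(k)}$ has compact support. Translate the $k$-th pair of operators by a vector $x_k$. If these vectors tend to infinity fast enough, then the sets $\{x:\psi_k(x-x_k)>2^{-k}\}$ are disjoint and \eqref{eq:diag} holds. The proof ends as above.
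\end{proof}

\subsection{Doubling weights}

For the half-space, the isomorphism $h_v^\infty\sim l^\infty$ is proved in \cite[Section 3.4]{EMM}. For the ball we combine the block decomposition used there with the multiplier estimates of \cite{EM}. Log-convexity is not needed.

\begin{proof}[Proof of Theorem~\ref{th:main} for doubling weights in the ball]
Let $\cN$ be the operator that multiplies spherical harmonics of degree $k$ by $k$. The Ces\`aro means of order $n$ are contractions on $L^\infty(S^n)$, so summation by parts (see \cite[Section 2.1]{EM}) gives
\[
\|\chi(\cN/m)\|_{L^\infty\to L^\infty}\le C\int_0^\infty|\chi^{(n+1)}(\xi)|(1+\xi)^n\,d\xi
\]
for Schwartz functions $\chi$ and $m\ge1/2$. Fix a smooth $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and put $V_m=\chi(\cN/m)$. Then
\begin{equation}\label{eq:mult}
\|V_m\|+\|V_me^{\cN/m}\|\le C,\qquad\|(1-V_m)e^{-t\cN}\|\le Ce^{-mt/2}\quad(t>0).
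\end{equation}
For $mt\le1$ the last estimate holds because the Poisson operator $e^{-t\cN}$ is a contraction.

Let $A=2D$, and choose $m_0=1$ and real numbers $m_l$ with $v(1/m_l)=A^l$. By \eqref{eq:double}, $m_{l+1}>2m_l$. Put $W_0=V_1$, $W_0'=V_2$ and, for $l\ge1$,
\[
W_l=V_{m_l}-V_{m_{l-1}},\qquad W_l'=V_{2m_l}(1-V_{m_{l-1}/2}),
\]
so that $W_l'W_l=W_l$. We identify a spherical polynomial with its harmonic extension, and define
\[
Ju=(A^{-l}W_lu)_{l\ge0},\qquad R\big((f_l)_l\big)=\sum_lA^lW_l'f_l.
\]
Applying the first estimate in \eqref{eq:mult} to the values of $u$ at height $1/m_l$, we get $\|V_{m_l}u\|_{L^\infty(S^n)}\le CA^l\|u\|_v$. So $J$ is bounded from $h_v^\infty$ to $l^\infty(L^\infty(S^n))$. If $\|f_l\|_\infty\le1$ and $1/m_{k+1}<t\le1/m_k$, then at height $t$ the series for $R$ is bounded by
\[
C+C\sum_{l\ge1}A^le^{-m_{l-1}t/4}\le C'A^k\le C'v(t).
\]
By the maximum principle for $t>1$, the operator $R$ is bounded into $h_v^\infty$, and clearly $RJ=\id$. Thus $h_v^\infty$ is isomorphic to a complemented subspace of $l^\infty(L^\infty(S^n))\sim l^\infty$. Every infinite-dimensional complemented subspace of $l^\infty$ is isomorphic to $l^\infty$ \cite[Theorem 2.a.7]{LT}.
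\end{proof}

\section{Arbitrary weights in the half-space}\label{s:all}

We use two classical facts about measures on a compact abelian group $G$. The first is Helson's translation lemma \cite[Lemma 3.5.1]{R}: if $\gamma_k$ are distinct characters and the measures $\gamma_k\mu$ converge weak$^*$, then the limit is singular. The second is a theorem of Helson and Lowdenslager \cite[Theorem 8.2.3]{R}: if the dual group is totally ordered and a measure annihilates all strictly positive characters, then its singular part has total mass zero. We write $e_\xi(x)=e^{i\xi\cdot x}$.

\begin{lemma}\label{l:HL}
For $n\ge2$ there is no linear functional $\mu$ on the span of $\{e_\xi:\xi\in\R^n\}$, bounded in the supremum norm, such that $\mu(e_\xi)=1$ for $|\xi|=1$ and $\mu(e_\xi)=0$ for $|\xi|>1$.
\end{lemma}

\begin{proof}
Suppose that $\mu$ is such a functional. Take distinct unit vectors $\gamma_k$ converging to the first basis vector. Let $\Gamma$ be the countable subgroup of $\R^n$ that they generate, ordered lexicographically by coordinates. On the span of $\{e_\xi:\xi\in\Gamma\}$, the functional is given by a measure on the compact metrizable dual group of the discrete group $\Gamma$. A subsequence of $\gamma_k\mu$ converges weak$^*$ to a measure $\mu'$, which is singular and has total mass $\lim\mu(e_{\gamma_k})=1$. If $\xi\in\Gamma$ is strictly positive, then $\xi\ne0$ and $\xi_1\ge0$, so $|\gamma_k+\xi|>1$ for large $k$. Hence $\mu'$ annihilates all strictly positive characters. This contradicts the Helson--Lowdenslager theorem.
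\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:all}]
The sufficiency is the result of \cite{EMM}. Suppose that $v$ is not doubling and $h_v^\infty\sim l^\infty$. Then there is $K$ such that every contraction from a subspace of a Banach space into $h_v^\infty$ extends to the whole space with norm at most $K$.

Let $m=m_j$ and $m'=m_j'$ be given by Lemma~\ref{l:flat}, and put $L=m(t_m-t_{m'})$. The map $f\mapsto\ell_m(t)f(mx)$ is a contraction from $\cH$ to $h_v^\infty$. Extend it to $T:L^\infty(\R^n)\to h_v^\infty$, and define
\[
Sf(x)=\frac{Tf(x/m,t_m)}{v(t_m)},\qquad S'f(x)=\frac{Tf(x/m,t_{m'})}{v(t_m)}.
\]
Then $\|S\|\le K$, and $S$ is the identity on $\cH$. The inequality $\ell_{m'}(t_m)\le v(t_m)$ gives $\|S'\|\le Ke^{Lm'/m}$. The function $S'f$ is uniformly continuous, and $Sf=P_L*S'f$, where $P_L$ is the Poisson kernel with Fourier transform $e^{-L|\xi|}$.

Let $\mathfrak M$ be a translation invariant mean on the bounded functions on $\R^n$. For $f$ in the span of the exponentials, let $\mu_j(f)$ be the mean of the function $x\mapsto S(f(\cdot-x))(x)$. Then $\|\mu_j\|\le K$ and
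\[
\mu_j(e_\xi)=\mathfrak M(e_{-\xi}Se_\xi)=e^{-L|\xi|}\,\mathfrak M(e_{-\xi}S'e_\xi).
\]
The second equality holds because, on bounded uniformly continuous functions, $\mathfrak M$ commutes with integration of translates. Consequently
\[
\mu_j(e_\xi)=1\ \text{ for }|\xi|=1,\qquad|\mu_j(e_\xi)|\le Ke^{-L(|\xi|-m'/m)}\ \text{ for all }\xi.
\]
As $j\to\infty$, we have $L\to\infty$ and $m'/m\to1$. A weak$^*$ cluster point of the $\mu_j$ therefore contradicts Lemma~\ref{l:HL}.
\end{proof}

\section{Concluding remarks and open problems}\label{s:rem}

The operators $J_j$ of Proposition~\ref{p:trans} take values in the subspace $h_v^0$ of functions with $|u|=o(v(t))$ uniformly as $t\to t_*$. So, for a log-convex non-doubling weight, all finite-dimensional spaces are uniformly complemented in $h_v^0$ as well. In the ball and in the whole space $h_v^0$ is separable, and by \cite{GL} it then has no unconditional basis.

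Log-convexity was used only to obtain \eqref{eq:flat}. Thus $h_v^\infty\sim\cC$ for every weight that satisfies \eqref{eq:flat} along some sequences $m_j\to\infty$, $L_j\to\infty$ and $\tau_j\to t_*$. We do not know whether log-convexity can be dropped from Theorem~\ref{th:main} altogether. For a weight that stays far above its log-convex minorant between sparse points of contact, Theorem~\ref{th:all} excludes $l^\infty$ in the half-space, but our argument confines the spectrum to only one side of the sphere. The model question is whether the space of bounded functions on $\R^2$ with spectrum in a disk is isomorphic to $\cC$.

It would also be interesting to extend Theorem~\ref{th:main} to smooth domains, with weights depending on the distance to the boundary. The retractions $R_j$ are local. What is missing is a substitute for the polynomials $H_mf$, that is, a supply of harmonic functions with prescribed local profile and precisely controlled global growth.

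\end{document}
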